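\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CV}{\mathcal V}
\newcommand{\BF}{\mathbb F}
\newcommand{\BM}{\mathbb M}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\N}{\mathrm N}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\operatorname{\partial Orb}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
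\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Arithmetic transfer in the lowest dimension]{Arithmetic transfer in the lowest dimension: a uniform proof in the ramified quadratic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Rapoport and Zhang formulated arithmetic transfer conjectures for $\U(n)\times\U(n+1)$ over a ramified quadratic extension and proved them for $n=1$. We give a short proof of their theorem that treats all cases at once. It needs neither Lubin--Tate and Drinfeld spaces, nor quasi-canonical liftings, nor Gross's formula, because it never evaluates an intersection number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

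W.~Zhang's approach \cite{Z12} to the arithmetic Gan--Gross--Prasad conjecture leads to local identities between intersection numbers on Rapoport--Zink (RZ) spaces and derivatives of orbital integrals. When ramification is present, these identities are called \emph{arithmetic transfer} (AT) conjectures \cite{RSZ1,RSZ2}. Let $F/F_0$ be a ramified quadratic extension of $p$-adic fields, $p\ne2$. For such an extension Luo, Rapoport and Zhang state eight families of AT conjectures \cite[Conj.~1.1.1]{LRZ} and establish them for $n=1$ \cite[Thm.~1.3.1]{LRZ}. Our aim is a simpler proof of that theorem. From \cite{LRZ} we use only the definitions.

\subsection{The AT theorem}
Let $W_0$ be the hermitian plane with Hasse invariant $\ep\in\{\pm1\}$, and let $W_1$ be the other one. Fix vectors $u_i\in W_i$ of the same unit length, with orthogonal complements $W_i^\flat$. Put $G_{W_i}=\U(W_i^\flat)\times\U(W_i)$ and $G'(F_0)=F^\times\times\GL_2(F)$.

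\begin{theorem}[Luo--Rapoport--Zhang]\label{main}
Let $(\CN,Z,\varphi)$ be an ambient space, a cycle and a test function from the table in \S\ref{table}.
\begin{enumerate}
\item[(i)] Some $\varphi'\in C_c^\infty(G')$ with transfer $(\varphi,0)$ satisfies
\[
\langle Z,gZ\rangle_\CN\cdot\log q=-\del(\gamma,\varphi')
\]
for all matching $\gamma\in G'(F_0)_\rs$ and $g\in G_{W_1}(F_0)_\rs$.
\item[(ii)] For every $\varphi'$ with transfer $(\varphi,0)$ there is $\varphi'_\corr\in C_c^\infty(G')$ such that, for all such $\gamma$ and $g$,
\[
\langle Z,gZ\rangle_\CN\cdot\log q=-\del(\gamma,\varphi')-\Orb(\gamma,\varphi'_\corr).
\]
\end{enumerate}
\end{theorem}

\subsection{Summary of cases}\label{table}
Rows 2, 4, 5 and 8 of the table in \cite[\S1.2]{LRZ} apply to $n=1$. They reduce to the three cases below, whose notation is recalled in \S\ref{setting}. The first factor of the ambient space is always $\Spf O_{\breve F}$ and is omitted.

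\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & Rows & $\ep$ & $\CN$ & $Z$ & $\varphi$\\ \hline
A & 4 & $\pm1$ & $\CN^{[0],\spl}$ & $Z_0$ & $\mathbf 1_{H\times K^{[0]}}$\\ \hline
B & 2, 8, and 5 with $t=2$ & $1$ & $\CN^{[2]}$ & $M^{[2],+}+M^{[2],-}$ & $4\cdot\mathbf 1_H\otimes\varphi^{[2,2]}$\\ \hline
C & 5 with $t=0$ & $1$ & $\CN^{[0],\spl}$ & $M^{[0],+}+M^{[0],-}$ & $4\cdot\mathbf 1_H\otimes\varphi^{[2,0]}$\\ \hline
\end{tabular}
\end{center}

\subsection{Earlier work}
In \cite{LRZ}, cases A and B are deduced from three theorems of Rapoport, Smithling and Zhang \cite[Thms.~1.6, 13.2, 13.4]{RSZ2}, and case C is proved in \cite[\S13]{LRZ}. These proofs identify each RZ space with a Drinfeld space, a Lubin--Tate space or a Lubin--Tate space of Iwahori level, and follow the group actions and the cycles through the identification. They then compute the intersection numbers, using Gross's formula \cite{G} and, in case C, Shi's quasi-canonical divisors \cite{Sh}. The outcome is compared with a germ expansion of orbital integrals.

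We keep the idea of comparing germs, which for $n=1$ is due to Mihatsch \cite{M1}. Our \S\ref{analytic} is a short direct form of \cite[\S3]{M1}, combined with the passage to the symmetric space from \cite{Z12} and \cite[\S5]{RSZ1}. Other ingredients also have precedents. Multiplicities of CM points are determined only up to a locally constant error in \cite[Ch.~8]{YZZ}; compare also \cite{Q}. Crystalline deformation theory is applied to homomorphisms of CM groups in \cite{H}. Local constancy at regular semisimple elements holds in great generality by \cite{M2}. The description of test functions by lattice counts comes from \cite{LiRZ} and \cite[\S1.10]{LRZ}.

\subsection{The method}
Theorem \ref{main} depends only on the singularity of $\langle Z,gZ\rangle$ as $g\in\U(W_1)$ approaches a diagonal element $\tau$. Let $b$ be the upper right entry of $g$. Grothendieck--Messing theory shows that an element close to $1$ moves a CM point by a distance proportional to $|b|$. Hence
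\[
\langle Z,gZ\rangle=m(Z,\tau Z)\cdot v(b)+\text{constant}\qquad\text{for $g$ near $\tau$},
\]
where $m$ counts common points in the generic fiber (\S\ref{geometric}). Through Tate modules, $m(Z,\tau Z)$ is a number of lattices, namely the orbital integral of $\varphi$ at $\tau$ (\S\ref{lattices}). The derivative of the orbital integral has the same singularity (\S\ref{analytic}), and both parts of the theorem follow (\S\ref{proof}).

The last section is independent of the others. It gives a short proof of the comparison of strengthened spin conditions \cite[Thm.~1.5.2]{LRZ}.

\subsection{Notation}
Fix uniformizers $\pi\in F$ and $\pi_0=\pi^2\in F_0$. Let $q$ be the order of the residue field, $\N$ the norm of $F/F_0$, and $F^1$ its kernel. Let $\eta$ be the quadratic character of $F_0^\times$ and $\tilde\eta$ its fixed extension to $F^\times$. Put $O=O_{\breve F}$, with residue field $\BF$. The letter $L$ denotes a finite extension of $\breve F$, enlarged when necessary. Its valuation is normalized by $v(\pi)=1$, and $|z|=q^{-v(z)}$.

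\section{The setting}\label{setting}

\subsection{The unitary groups}\label{groups}
Choose $u_i^\flat\in W_i^\flat$ of unit length and put $\kappa_i=(u_i^\flat,u_i^\flat)/(u_i,u_i)$, so that $\eta(\kappa_1)=-\eta(\kappa_0)$. In the basis $u_i^\flat,u_i$, the group $U_i=\U(W_i)(F_0)$ consists of the matrices
\begin{equation}\label{matrix}
g=\begin{pmatrix}a&b\\-\kappa_i\delta\bar b&\delta\bar a\end{pmatrix},\qquad \N a+\kappa_i\N b=1,\quad\delta\in F^1 .
\end{equation}
We view the diagonal torus $T=F^1\times F^1$ as a subgroup of both $U_0$ and $U_1$. It contains $H=F^1\times\{1\}$, and $G_{W_i}(F_0)=H\times U_i$. We have $H=H^\circ\times\{\pm1\}$, where $H^\circ$ consists of the elements congruent to $1$ modulo $\pi$. A pair $(g_1,g_2)$ is regular semisimple if and only if $g_1^{-1}g_2\notin T$.

Let $B=F\times F^1$. For $(a,\delta)\in B$ put
\[
\Delta=1-\N a,\qquad \nu=\tfrac12v(\Delta).
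\]
Then $B$ is the disjoint union of $B_\sing=\{\Delta=0\}$ and the open sets $B_i=\{\Delta\in\kappa_i\N F^\times\}$. For $g$ as in \eqref{matrix} put $\beta(g)=(a,\delta)$ and $\nu(g)=\nu(\beta(g))=v(b)$.

The map $\beta\colon U_i\to B$ is proper, its image is the closed set $B_i\cup B_\sing$, and its nonempty fibers are the $H$-conjugacy classes. A locally constant function with compact support on a closed subset of $B$ extends to $B$. Therefore
\begin{equation}\label{descent}
\text{every $H$-conjugation invariant function in $C_c^\infty(U_i)$ lies in $\beta^*C_c^\infty(B)$.}
\end{equation}
For small $b$ the element $1-\kappa_i\N b$ has a square root near $1$ in $F_0$. Hence $U_i\setminus T$ is dense in $U_i$, and $B_\sing$ lies in the closure of both $B_0$ and $B_1$.

\subsection{The RZ spaces}\label{spaces}
For $t\in\{0,2\}$, the space $\CN^{[t]}=\CN^{[t]}_{2,\ep}$ over $\Spf O$ classifies hermitian $O_F$-modules $(X,\iota,\lambda)$ of signature $(1,1)$ and type $t$ with a framing $\rho$ \cite[\S5]{LRZ}. The case $t=2$ requires $\ep=1$. For $t=0$ the polarization is principal, and the signature condition is the Kottwitz condition that $\iota(\pi)$ has characteristic polynomial $z^2-\pi_0$ on $\Lie X$ \cite{P}.

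Let $\Fil\subset D(X)$ be the Hodge filtration of the relative de Rham homology. The splitting model $\CN^{[0],\spl}$ is the flat closure of the space over $\CN^{[0]}$ of locally direct summands $\Fil^0\subset\Fil$ of rank one with
\[
(\iota(\pi)-\pi)\Fil\subset\Fil^0,\qquad(\iota(\pi)+\pi)\Fil^0=0 .
\]
Over $O_L$ there is exactly one such summand, the kernel of $\iota(\pi)+\pi$ on $\Fil$. Thus $\CN^{[0],\spl}(O_L)=\CN^{[0]}(O_L)$.

From now on $\CN$ is $\CN^{[0],\spl}$ or $\CN^{[2]}$, and in the second case we put $\Fil^0=0$. Both spaces are regular of dimension two \cite{K}, \cite[\S3]{RSZ1}. The intersection number is $\langle Z,Z'\rangle=\chi(\mathcal O_Z\otimes^{\mathbb L}\mathcal O_{Z'})$, extended bilinearly.

Let $\CE$ be the canonical lifting, on whose Lie algebra $O_F$ acts through $O_F\subset O$, and let $\overline\CE$ be $\CE$ with the conjugate action. The embedding $\Spf O=\CN_1^{[0]}\to\CN^{[0]}$ is the point $x_0$ given by
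\[
X_0=\CE\times\overline\CE,
\]
with a product of principal polarizations. All framing objects are identified up to isogeny with the special fiber $\mathbb X$ of $X_0$. We have $\End^\circ_{O_F}(\mathbb X)=\End_F(W_1)=\mathrm M_2(F)$, and the matrix units $e_{11},e_{22}$ are the projections to the two factors. The group $U_1$ acts on $\CN$ by $\rho\mapsto g\rho$. The torus $T$ acts by automorphisms of $X_0$, so it fixes $x_0$.

\subsection{Cycles and test functions}\label{cycles}
For a closed formal subscheme $C\subset\CN^{[0]}$, let $C^\spl$ be the flat closure of its preimage in $\CN^{[0],\spl}$. Put $Z_0=x_0^\spl$.

Let $\ep=1$. The locus $\CN^{[2,0]}\subset\CN^{[2]}\times\CN^{[0]}$ consists of the pairs $(X',X)$ for which the framings induce an isogeny $X'\to X$. Its kernel has order $q$ and lies in $X'[\pi_0]$. The projection $\CN^{[2,0]}\to\CN^{[0]}$ is a trivial double covering \cite[Thm.~9.3]{RSZ2}; this fact is part of the definition of the cycles in \cite[\S9.6]{LRZ}. The fiber over $x_0$ thus gives two distinct points $x^\pm\in\CN^{[2]}(O)$, with groups $X^\pm$. Let $C^\pm\subset\CN^{[0]}$ be the fiber of $\CN^{[2,0]}$ over $x^\pm$. The cycles are
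\[
M^{[2],\pm}=x^\pm,\qquad M^{[0],\pm}=(C^\pm)^\spl .
\]
The cycle of row 2 is $x^++x^-$, as in \cite[Conj.~12.4]{RSZ2} and \cite[\S9.5]{LRZ}.

Let $\Lambda_0=O_Fu_0^\flat\oplus O_Fu_0$, a self-dual lattice in $W_0$. If $\ep=1$, we may take $\kappa_0=-1$. The vertex lattices of type $2$ in $\Lambda_0$ correspond to the isotropic lines in $\Lambda_0/\pi\Lambda_0$, so they are
\[
\Lambda^\pm=\pi\Lambda_0+O_F(u_0\pm u_0^\flat).
\]
Let $K^{[0]}$ and $K^{[2]}$ be the stabilizers of $\Lambda_0$ and $\Lambda^+$ in $U_0$, and put
\[
\varphi^{[2,t]}=\vol(K^{[t]})^{-1}\,\mathbf 1_{K^{[2]}K^{[t]}}*\mathbf 1_{K^{[t]}K^{[2]}} .
\]
In particular $\varphi^{[2,2]}=\mathbf 1_{K^{[2]}}$. The test functions of \cite{LRZ} are scaled so that their orbital integrals do not depend on the measure on $H$. We take $\vol(H)=1$, and the factor $4$ in the table is $\vol(H^\circ)^{-2}$. As $H$ is compact, the integral
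\[
\Orb(g,\varphi)=\int_{H\times H}\varphi(h_1^{-1}gh_2)\,dh_1\,dh_2
\]
makes sense for every $g\in H\times U_0$.

\subsection{Strict $O_{F_0}$-modules}
We use the following standard facts about a strict biformal $O_{F_0}$-module $X$ over $O_L$ \cite{T,Me,RZ,Fa,ACZ}.

\smallskip\noindent\emph{Rigidity.} For a nonzero proper ideal $J\subset O_L$, reduction identifies $\End(X_{O_L/J})$ with a subring of finite index of $\End(X_\BF)$.

\smallskip\noindent\emph{Grothendieck--Messing theory.} The ring $\End(X_{O_L/\pi_0})$ acts on $D(X)$, extending the action of $\End(X)$. For an ideal $J\subset\pi_0O_L$, an element of this ring lifts to $O_L/J$ if and only if it preserves $\Fil$ modulo $J$.

\smallskip\noindent\emph{Tate modules.} A quasi-isogeny $X\to X'$ over $O_L$ is an isogeny if and only if it maps $T_pX$ into $T_pX'$. After enlarging $L$, each $O_{F_0}$-lattice containing $T_pX$ is the Tate module of a quotient of $X$ by a finite flat subgroup. Up to a Lubin--Tate twist, which we trivialize, $T_p(X^\vee)$ is the $O_{F_0}$-dual of $T_pX$. Thus for a hermitian $O_F$-module of type $t$, the space $T_pX[1/p]$ is hermitian and $T_pX$ is a vertex lattice of type $t$, with dual lattice $\lambda^{-1}T_p(X^\vee)$.

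\section{Intersection numbers of CM divisors}\label{geometric}

\subsection{Statement}

\begin{definition}
A point $x\in\CN(O_L)$, with group $X_x$, is a \emph{CM point} if the quasi-isogeny between the special fibers of $X_x$ and $X_0$ given by the framings lifts to $O_L$ after multiplication by a power of $p$.

A \emph{CM divisor} is a closed formal subscheme $Z\subset\CN$ which is the formal spectrum of a finite flat reduced $O$-algebra, and whose $O_L$-points are CM points for every $L$. For CM divisors $Z,Z'$ and large $L$, put
\[
m(Z,Z')=\#\bigl(Z(O_L)\cap Z'(O_L)\bigr).
\]
We extend $m$ bilinearly to sums of CM divisors.
\end{definition}

\begin{theorem}\label{germ}
Let $Z,Z'$ be CM divisors. The function $g\mapsto\langle Z,gZ'\rangle$ on $U_1\setminus T$ is finite and locally constant, and it vanishes outside a compact subset of $U_1$. For each $\tau\in T$, the difference
\[
\langle Z,gZ'\rangle-m(Z,\tau Z')\,\nu(g)
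\]
is constant for $g\notin T$ close to $\tau$.
\end{theorem}

An $O_F$-linear homomorphism between $\CE$ and $\overline\CE$ over $O_L$ is zero on Lie algebras, hence zero because $L$ has characteristic $0$. Consequently, for CM points $x$ and $y$,
\begin{equation}\label{diagonal}
\text{a $p$-power multiple of $e\in\mathrm M_2(F)$ lifts to $X_y\to X_x$ if and only if $e$ is diagonal.}
\end{equation}
In particular, $gy=x$ with $g\in U_1$ forces $g\in T$.

\subsection{Distances}
For $x,y\in\CN(O_L)$, let $d(x,y)\in[0,\infty]$ be the valuation of the smallest ideal of $O_L$ modulo which $x$ and $y$ agree. The function $d$ is $U_1$-invariant.

\begin{lemma}\label{move}
For each CM point $x$ there is a constant $c$ such that $d(x,gx)=\nu(g)+c$ for all $g\in U_1$ close to $1$.
\end{lemma}

\begin{proof}
Let $X=X_x$, with its filtration $\Fil^0\subset\Fil\subset D=D(X)$. By rigidity, $A=\End_{O_F}(X_{O_L/\pi_0})$ is an order in $\mathrm M_2(F)$, so $\mathrm M_2(F)$ acts on $D_L=D\otimes L$. Restriction and projection give an $F_0$-linear map
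\[
\Psi\colon\mathrm M_2(F)\longrightarrow\mathcal H\otimes L,\qquad
\mathcal H=\Hom(\Fil,D/\Fil)\oplus\Hom(\Fil^0,D/\Fil^0).
\]
Let $v$ also denote the valuation on $\mathcal H\otimes L$ defined by the lattice $\mathcal H$.

Take $g$ so close to $1$ that $g\in A^\times$ and $\Psi(g)\in\pi_0\mathcal H$, and let $J\subset\pi_0O_L$ be an ideal. Then $gx$ agrees with $x$ modulo $J$ exactly when $g$ lifts to an automorphism of $X_{O_L/J}$ preserving $\Fil^0$. Indeed, such a lift respects $\iota$ and $\lambda$ by rigidity. By Grothendieck--Messing theory the condition reads $\Psi(g)\in J\mathcal H$. Hence
\[
d(x,gx)=v(\Psi(g)).
\]

Since $x$ is a CM point, $\Fil_L=\Fil(\CE)_L\oplus\Fil(\overline\CE)_L$, with projections $e_{11}$ and $e_{22}$. A scalar $z\in F\subset\mathrm M_2(F)$ acts on the first line by $\bar z$ and on the second by $z$, and $\Fil^0_L$ is zero or the first line. So $\Psi$ kills diagonal matrices, and
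\[
\Psi(ze_{12})=z\Psi(e_{12}),\qquad\Psi(ze_{21})=\bar z\Psi(e_{21}).
\]
For $g$ as in \eqref{matrix} this gives
\[
\Psi(g)=b\cdot\bigl(\Psi(e_{12})-\kappa_1\bar\delta\,\Psi(e_{21})\bigr).
\]
At $\delta=1$ the bracket is $\Psi(e_{12}-\kappa_1e_{21})$. It is nonzero, since otherwise a $p$-power multiple of $e_{12}-\kappa_1e_{21}$ would lift to $X$, contrary to \eqref{diagonal}. Its valuation is therefore constant for $\delta$ close to $1$.
\end{proof}

Let $Z$ be a CM divisor. It is reduced and of pure codimension one in the regular formal scheme $\CN$. Thus its ideal in each completed local ring has a generator $f$. For $y\in\CN(O_L)$ put $v_Z(y)=v(f(y))$, where $f$ is taken at the closed point of $y$.

\begin{lemma}\label{taylor}
For each $x\in\CN(O_L)$ there is a constant $c$ such that, for all $y\in\CN(O_L)$ with $d(x,y)$ large,
\[
v_Z(y)=\begin{cases}c&\text{if }x\notin Z(O_L),\\ d(x,y)+c&\text{if }x\in Z(O_L).\end{cases}
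\]
\end{lemma}

\begin{proof}
Let $\bar x$ be the closed point of $x$, let $R=\widehat{\mathcal O}_{\CN,\bar x}\otimes_OO_L$, and let $I=(z_1,\dots,z_r)$ be the kernel of $x\colon R\to O_L$. If $d=d(x,y)>0$, then $y$ is also a point of $R$, and $d=\min_jv(z_j(y))$. If $f(x)\neq0$, then $v(f(y))=v(f(x))$ as soon as $d>v(f(x))$.

Suppose that $f(x)=0$. The $L$-algebra $(R/f)[1/\pi]$ is \'etale, so $I/(I^2+fR)$ is killed by some $\pi^k$. Choose $\lambda_j\in O_L$ with $\pi^kz_j-\lambda_jf\in I^2$. At $y$ these elements have valuation at least $2d$. For $d>k$ it follows that
\[
k+d=\min_jv\bigl(\pi^kz_j(y)\bigr)=\min_jv(\lambda_j)+v(f(y)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{germ}}
Choose $L$ so that all geometric points of the generic fibers of $Z$ and $Z'$ are rational over $L$. Let $g\notin T$. By \eqref{diagonal}, no point $gy$ with $y\in Z'(O_L)$ lies on $Z$. Each local ring of $gZ'$ is a finite free $O$-module. On it, multiplication by a local equation $f$ of $Z$ has determinant $\prod f(gy)\ne0$, the product being over the $O_L$-points $gy$ of that ring. This map is therefore injective, and the length of its cokernel is the valuation of its determinant. Thus
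\begin{equation}\label{sum}
\langle Z,gZ'\rangle=\sum_{y\in Z'(O_L)}v_Z(gy).
\end{equation}

Fix any $g_0\in U_1$ and write $g=g_0g'$ with $g'$ close to $1$. By Lemma \ref{move},
\[
d(g_0y,gy)=d(y,g'y)=\nu(g')+c_y,
\]
which tends to $\infty$ as $g'\to1$. Apply Lemma \ref{taylor} with $x=g_0y$ to each term of \eqref{sum}. We obtain
\[
\langle Z,gZ'\rangle=\#\bigl(Z(O_L)\cap g_0Z'(O_L)\bigr)\cdot\nu(g')+\text{constant}.
\]
If $g_0\notin T$, the first term is absent by \eqref{diagonal}. If $g_0\in T$, then $\nu(g')=\nu(g)$.

Finally, if $Z$ meets $gZ'$, then $g$ maps an $\BF$-point $\bar y$ of $Z'$ to an $\BF$-point $\bar x$ of $Z$. So $g$ lies in one of finitely many lattices $\Hom_{O_F}(X_{\bar y},X_{\bar x})\subset\mathrm M_2(F)$, and each of these meets $U_1$ in a compact set.\qed

\section{The generic fiber and the lattice models}\label{lattices}

\subsection{The cycles are CM divisors}

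\begin{lemma}\label{CM}
The cycles $Z_0$ and $M^{[t],\pm}$ are CM divisors.
\end{lemma}

\begin{proof}
Their $O_L$-points are CM points by construction, and $M^{[2],\pm}\simeq\Spf O$. It remains to show that $C^\spl$ is finite, flat and reduced for $C=x_0$ and for $C=C^\pm$.

The finite locally free subgroups of order $q$ of $X^\pm[\pi_0]$ are parametrized by a projective $O$-scheme. Its generic fiber is finite \'etale, because that of $X^\pm[\pi_0]$ is. A point of $C^\pm$ is determined by the kernel of $X^\pm\to X$, and the conditions for a quotient of $X^\pm$ to define a point of $\CN^{[0]}$ are closed \cite[Prop.~2.9]{RZ}. By Grothendieck's existence theorem, $C^\pm$ is thus the completion of a projective $O$-scheme with finite \'etale generic fiber. The same holds trivially for $x_0$.

The preimage of $C$ in $\CN^{[0],\spl}$ is closed in the bundle of lines in $\Fil$ over $C$, so it too is the completion of a projective $O$-scheme. Its generic fiber embeds in that of $C$, since there $\Fil^0$ must be the $(-\pi)$-eigenline of $\iota(\pi)$. Hence $C^\spl$ comes from the closure of finitely many reduced closed points of the generic fiber of a projective $O$-scheme. Such a closure is finite, flat and reduced.
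\end{proof}

\subsection{Orbital integrals at diagonal elements}
In cases B and C write $M^\pm=M^{[t],\pm}$, and let $\BM^\pm$ be the set of vertex lattices of type $t$ in $W_0$ that contain $\Lambda^\pm$.

\begin{lemma}\label{tate}
Let $\ep=1$. There is a $T$-equivariant injection from the set of CM points of $\CN$ to the set of lattices in $W_0$ which, for large $L$, maps $M^\pm(O_L)$ onto $\BM^\pm$.
\end{lemma}

\begin{proof}
Let $V=T_pX_0[1/p]$. A CM point $x$ gives a lattice $T_pX_x\subset V$. This assignment is $T$-equivariant. It is injective, because a quasi-isogeny that identifies the Tate modules is an isomorphism.

The self-dual lattice $T_pX_0$ is the orthogonal sum of $T_p\CE$ and $T_p\overline\CE$. It contains the two distinct lattices $T_pX^\pm$ of type $2$, so its reduction modulo $\pi$ is isotropic. By Hensel's lemma, suitable generators of the two summands have as Gram matrix a unit multiple of $\diag(-1,1)$. Sending them to $u_0^\flat$ and $u_0$ identifies $V$ with $W_0$, compatibly with $T$ and, up to a unit, with the forms. Then $T_pX_0=\Lambda_0$. After a possible change of sign of one generator, $T_pX^\pm=\Lambda^\pm$. This settles $t=2$.

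For $t=0$, each point of $M^\pm$ gives a lattice in $\BM^\pm$. Conversely, $\Lambda\in\BM^\pm$ is the Tate module of a quotient $X$ of $X^\pm$ with an action of $O_F$. The induced quasi-polarization of $X$ is principal because $\Lambda$ is self-dual. Strictness and the Kottwitz condition can be tested on $\Lie X\otimes L\simeq\Lie X_0\otimes L$. So $X$ defines a point of $C^\pm(O_L)=M^\pm(O_L)$.
\end{proof}

\begin{proposition}\label{count}
In cases A, B and C, the cycle $Z$ is stable under $T$, and
\[
m(Z,\tau Z)=\Orb\bigl((1,\tau),\varphi\bigr)\qquad\text{for all }\tau\in T.
\]
\end{proposition}

\begin{proof}
The torus $T$ fixes $x_0$, so it preserves $Z_0$ and permutes both the points $x^\pm$ and the cycles $M^\pm$. In case A both sides equal $1$, because $T\subset K^{[0]}$.

Consider cases B and C. The group $K^{[2]}$ is transitive on $\BM^+$. This is trivial for $t=2$. For $t=0$, choose a basis of $\Lambda^+$ with Gram matrix $\left(\begin{smallmatrix}0&\pi\\-\pi&0\end{smallmatrix}\right)$. Then $K^{[2]}$ contains $\mathrm{SL}_2(O_{F_0})$, which is transitive on the lines in $\pi^{-1}\Lambda^+/\Lambda^+$. So $\BM^+=K^{[2]}K^{[t]}/K^{[t]}$, and
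\[
\varphi^{[2,t]}(g)=\frac{\vol\bigl(K^{[2]}K^{[t]}\cap gK^{[2]}K^{[t]}\bigr)}{\vol(K^{[t]})}=\#(\BM^+\cap g\BM^+).
\]
For $\alpha=\pm1$ and $h\in\alpha H^\circ$ we have $h\BM^+=\BM^\alpha$. Lemma \ref{tate} now gives, for any signs $\alpha$ and $\alpha'$,
\begin{equation}\label{blocks}
4\int_{\alpha H^\circ\times\alpha'H^\circ}\varphi^{[2,t]}(h_1^{-1}\tau h_2)\,dh_1\,dh_2=\#(\BM^\alpha\cap\tau\BM^{\alpha'})=m(M^\alpha,\tau M^{\alpha'}).
\end{equation}
Sum over $\alpha$ and $\alpha'$.
\end{proof}

\section{Orbital integrals on the $\GL$-side}\label{analytic}

\subsection{Statement}
Let $S=\{\sigma\in\GL_2(F)\mid\sigma\bar\sigma=1\}$. For $\gamma=(\gamma_1,\gamma_2)\in G'(F_0)$ put
\[
\gamma_0=\gamma_1^{-1}\gamma_2,\qquad\sigma=\gamma_0\bar\gamma_0^{-1}\in S,\qquad\beta(\gamma)=(\sigma_{11},\det\sigma)\in B.
\]
To describe $S$, define a continuous function $\theta\colon F^1\to F^\times$ by $\theta=\pi(1+\delta)$ if $\delta\equiv1$ and $\theta=1-\delta$ if $\delta\equiv-1$ modulo $\pi$. Then $\theta=-\delta\bar\theta$. Writing out $\bar\sigma=\sigma^{-1}$ with $\delta=\det\sigma$ shows that $S$ consists of the matrices
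\begin{equation}\label{S}
\sigma=\begin{pmatrix}a&\theta x\\ y/\bar\theta&\delta\bar a\end{pmatrix},\qquad\beta=(a,\delta)\in B,\quad x,y\in F_0,\quad xy=\Delta.
\end{equation}
So $S$ is the closed subset $xy=\Delta$ of $B\times F_0^2$.

The element $\gamma$ is regular semisimple when $xy\neq0$, that is, when $\beta(\gamma)\in B_0\cup B_1$. It matches $(g_1,g_2)$ when $\sigma$ and $g_1^{-1}g_2$ are conjugate under $\diag(F^\times,1)$. By \eqref{matrix} and \eqref{S}, this means $\beta(\gamma)=\beta(g_1^{-1}g_2)$. The weighted orbital integral is
\[
\Orb(\gamma,\varphi',s)=\omega(\gamma)\int_{F^\times\times F_0^\times\times\GL_2(F_0)}\varphi'(h_1^{-1}\gamma_1z,\,h_1^{-1}\gamma_2h)\,|h_1|^s\,\eta(\det h)\,dh_1\,dz\,dh,
\]
where $F^\times$ is embedded in $\GL_2(F)$ as the upper left entry. Its value and derivative at $s=0$ are $\Orb(\gamma,\varphi')$ and $\del(\gamma,\varphi')$. With $e={}^t(0,1)$, the transfer factor is
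\[
\omega(\gamma)=\tilde\eta\bigl(\det\gamma_0\cdot(\det\sigma)^{-1}\det(e,\sigma e)\bigr)=\tilde\eta(\det\gamma_0)\,\tilde\eta(\bar\theta)\,\eta(x).
\]
This is the usual reading, for matrices of even size, of the formula with a half-integral exponent in \cite[\S2]{LRZ}; compare \cite{Z14,RSZ2}.

\begin{proposition}\label{orb}
There is a function $r\colon G'(F_0)_\rs\to\mathbb R_{>0}$ with the following property. For each $\varphi'\in C_c^\infty(G')$ there are $P_s,Q_s\in C_c^\infty(B)[q^{\pm s}]$ such that
\[
\Orb(\gamma,\varphi',s)=r(\gamma)^s\Bigl(P_s(\beta)+(-1)^iq^{2\nu(\beta)s}Q_s(\beta)\Bigr)\qquad\text{whenever }\beta=\beta(\gamma)\in B_i.
\]
Conversely, every pair $(P_s,Q_s)$ arises from some $\varphi'$.
\end{proposition}

\subsection{Proof of Proposition \ref{orb}}
By Hilbert's Theorem 90, $\gamma_0\mapsto\sigma$ identifies $\GL_2(F)/\GL_2(F_0)$ with $S$. Define
\[
f_s(\sigma)=\tilde\eta(\bar\theta)\int_{F^\times\times\GL_2(F_0)}\varphi'(w,w\gamma_0h)\,\tilde\eta(\det(\gamma_0h))\,|w|^{-s}\,dw\,dh.
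\]
The map $\varphi'\mapsto f_s$ is a surjection onto $C_c^\infty(S)[q^{\pm s}]$. Indeed, integration along the fibers maps $C_c^\infty(\GL_2(F))$ onto $C_c^\infty(S)$, and a factor $\mathbf 1_{\pi^kO_F^\times}(w)$ produces the monomial $q^{ks}$.

In the orbital integral, replace the variable $h_1$ by $w=h_1^{-1}\gamma_1z$. In the coordinates $(\beta,x,y)$ of \eqref{S}, the conjugate $z^{-1}\sigma z$ is $(\beta,x/z,zy)$. We find
\[
\Orb(\gamma,\varphi',s)=|\gamma_1|^s\int_{F_0^\times}f_s(\beta,x/z,zy)\,\eta(xz)\,|z|^s\,dz=|\gamma_1x|^s\,I_s(\beta),
\]
where
\[
I_s(\beta)=\int_{F_0^\times}f_s(\beta,z,\Delta/z)\,\eta(z)\,|z|^{-s}\,dz .
\]
Put $r(\gamma)=|\gamma_1x|$. On $B_i$ we have $\eta(\Delta)|\Delta|^{-s}=\eta(\kappa_0)(-1)^iq^{2\nu s}$. So we must show that the functions $I_s$ are exactly those of the form $P_s+\eta(\Delta)|\Delta|^{-s}Q_s$.

Extend $f_s$ to an element of $C_c^\infty(B\times F_0^2)[q^{\pm s}]$. Choose $\varrho>0$ such that $f_s(\beta,x,y)=f_s(\beta,0,0)$ for $|x|,|y|\le\varrho$, and split $I_s$ into three parts.
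\begin{itemize}
\item On $|z|>\varrho$, the integrand is a locally constant function of $(\beta,z)\in B\times F_0^\times$ with compact support. This part lies in $C_c^\infty(B)[q^{\pm s}]$.
\item On $|z|\le\varrho<|\Delta/z|$, substitute $\Delta/z$ for $z$. For the same reason, this part lies in $\eta(\Delta)|\Delta|^{-s}C_c^\infty(B)[q^{\pm s}]$.
\item On $|z|,|\Delta/z|\le\varrho$, the integrand is $f_s(\beta,0,0)\eta(z)|z|^{-s}$. This part vanishes, since $\eta$ is nontrivial on $O_{F_0}^\times$.
\end{itemize}
For the converse, let $\psi=\vol(O_{F_0}^\times)^{-1}\eta\cdot\mathbf 1_{O_{F_0}^\times}$. The function $f_s=P_s(\beta)\psi(x)+Q_s(\beta)\psi(y)$ has compact support on $S$, and it gives $I_s=P_s+\eta(\Delta)|\Delta|^{-s}Q_s$.\qed

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The geometric side}
For $g\in U_1\setminus T$ put $\Int(g)=\langle Z,gZ\rangle$. Since $Z$ is stable under $H$, this function is invariant under $H$-conjugation, and the intersection number of a pair $(g_1,g_2)$ is $\Int(g_1^{-1}g_2)$. By \eqref{descent} there is $\Phi\in C_c^\infty(B)$ with
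\[
\Orb\bigl((g_1,g_2),\varphi\bigr)=\Phi\bigl(\beta(g_1^{-1}g_2)\bigr)\qquad\text{for all }(g_1,g_2)\in H\times U_0.
\]
For $g\in U_1$ close to $\tau\in T$, Proposition \ref{count} gives $\Phi(\beta(g))=\Phi(\beta(\tau))=m(Z,\tau Z)$. By Theorem \ref{germ} and Lemma \ref{CM}, the function $\Int-(\nu\Phi)\circ\beta$ therefore extends from $U_1\setminus T$ to an invariant element of $C_c^\infty(U_1)$. Applying \eqref{descent} once more, we get $R\in C_c^\infty(B)$ with
\begin{equation}\label{Int}
\Int(g)=(\nu\Phi+R)(\beta(g))\qquad\text{for all }g\in U_1\setminus T.
\end{equation}

\subsection{The comparison}
Let $\varphi'$ and $(P_s,Q_s)$ correspond as in Proposition \ref{orb}. Then $\varphi'$ has transfer $(\varphi,0)$ if and only if
\begin{equation}\label{transfer}
P_0+Q_0=\Phi\ \text{ on }B_0,\qquad P_0=Q_0\ \text{ on }B_1 .
\end{equation}
Let $\dot P,\dot Q$ be the derivatives at $s=0$. If \eqref{transfer} holds and $\beta(\gamma)\in B_1$, then
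\begin{equation}\label{derivative}
\del(\gamma,\varphi')=\bigl(\dot P-\dot Q-2\nu Q_0\log q\bigr)(\beta(\gamma)).
\end{equation}

For (i), choose $\varphi'$ with
\[
P_s=\tfrac12\Phi+(1-q^s)R,\qquad Q_s=\tfrac12\Phi .
\]
Then \eqref{transfer} holds, and \eqref{derivative} equals $-(\nu\Phi+R)(\beta(\gamma))\log q$. By \eqref{Int}, this is the assertion.

For (ii), let $\varphi'$ be any function with transfer $(\varphi,0)$. The set $B_\sing$ lies in the closure of both $B_0$ and $B_1$, so \eqref{transfer} shows that $\Phi-2Q_0$ vanishes on $B_\sing$, hence on a neighborhood of it. Thus
\[
E=\bigl(R+\nu(\Phi-2Q_0)\bigr)\log q+\dot P-\dot Q
\]
belongs to $C_c^\infty(B)$. By \eqref{Int} and \eqref{derivative}, for matching $\gamma$ and $g$,
\[
\langle Z,gZ\rangle\log q+\del(\gamma,\varphi')=E(\beta(\gamma)).
\]
Take for $\varphi'_\corr$ a function corresponding to the pair $(-E,0)$.\qed

\begin{remark}
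The proof also respects the decomposition into $M^+$ and $M^-$. In cases B and C, for $\mu=\pm1$, put
\[
\Int_\mu(g)=\langle M^+,gM^{\mu}\rangle+\langle M^-,gM^{-\mu}\rangle,\qquad\varphi_\mu=4\cdot\mathbf 1_{\mu H^\circ}\otimes\varphi^{[2,t]}.
\]
Each $\Int_\mu$ is invariant under $H$-conjugation. Summing \eqref{blocks} only over $\alpha\alpha'=\mu$, we obtain (i) and (ii) for $(\Int_\mu,\varphi_\mu)$ by the same argument. The $\Int_\mu$ are the intersection numbers on the double covering $\CN_1^{[0],\circ}\times\CN$ that underlie the refinement \cite[Conj.~9.10.1(ii)]{LRZ}. There each is written as twice its first summand. We do not reprove the equality of the two summands, which plays no part in Theorem \ref{main}.
\end{remark}

\section{Complement: the strengthened spin condition}

\subsection{Statement}
Let $\Lambda$ be a vertex lattice in a hermitian space $V$ of dimension $n$. On $\CV=V\otimes_{F_0}F$ put $\Pi=\pi\otimes1$ and $\pi=1\otimes\pi$. The eigenspaces $\CV_{\pm\pi}$ of $\Pi$ are Lagrangian for the trace of the hermitian form. The space $\bigwedge^n\CV$ has two compatible gradings \cite[\S2.5]{S}. The part of \emph{type} $(r,s)$ is $\bigwedge^r\CV_\pi\otimes\bigwedge^s\CV_{-\pi}$. The part of \emph{sign} $+$, resp.\ $-$, is spanned by the lines $\bigwedge^n\mathcal F$, where $\mathcal F$ is Lagrangian and $\dim\mathcal F/(\mathcal F\cap\CV_\pi)$ is even, resp.\ odd.

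Let $\mathcal L(\Lambda)$ be the direct summand of $\bigwedge^n(\Lambda\otimes_{O_{F_0}}O_F)$ consisting of the elements of type $(n-1,1)$ and sign $-$. For a hermitian $O_F$-module $X$ over $A$, trivialize the polarized chain of $D(X)$ \'etale locally, so that $D(X)\simeq\Lambda\otimes_{O_{F_0}}A$. The strengthened spin condition, in the form used in \cite[\S7]{LRZ}, is $\bigwedge^n\Fil(X)\subset\mathcal L(\Lambda)\otimes_{O_F}A$.

Let $Y$ be a hermitian $O_F$-module of dimension $n-1\geq1$ and type $t$, and let $\zeta\in O_{F_0}^\times$. Give $X=Y\times\overline\CE$ the polarization $\lambda_Y\times\zeta\lambda_{\overline\CE}$. Its kernel is $\ker\lambda_Y$, so $X$ has dimension $n$ and type $t$.

\begin{theorem}[{\cite[Thm.~1.5.2]{LRZ}}]\label{spin}
The strengthened spin condition for $Y$ implies the one for $X$. The converse holds if $t\neq n-1$.
\end{theorem}

\subsection{Proof of Theorem \ref{spin}}
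Use a product trivialization, with $\Lambda=\Lambda^\flat\perp O_Fu$ and $u$ of unit length. Put $u_\pm=(\Pi\pm\pi)u$, $\mathcal L=\mathcal L(\Lambda)$ and $\mathcal L^\flat=\mathcal L(\Lambda^\flat)$. Then $\Fil(X)=\Fil(Y)\oplus Au_+$. Wedging with $u_+$ adds $(1,0)$ to the type and keeps the sign. Wedging with $u_-$ adds $(0,1)$ and reverses the sign. So $\mathcal L^\flat\wedge u_+\subset\mathcal L$, which is the first assertion.

The reflection in $u$ preserves $\mathcal L$. As $p\ne2$, it splits $\mathcal L$ into eigenspaces, compatibly with base change. Let $\mathcal L'$ be the $(-1)$-eigenspace. By the two rules above,
\[
F\mathcal L'=F\mathcal L^\flat\wedge u_+\ \oplus\ \textstyle\bigwedge^{n-1}\CV^\flat_\pi\wedge u_- .
\]
Now let $t\neq n-1$. Then $\Lambda^\flat=\Lambda'\perp O_Fw$ for some $w$ of unit length. Put $w_\pm=(\Pi\pm\pi)w$, and let $\Omega$ be the wedge of the vectors $(\Pi+\pi)e_j$, for a basis $(e_j)$ of $\Lambda'$. The element
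\[
z=\frac{\Omega\wedge w_-\wedge u_+-\Omega\wedge w_+\wedge u_-}{2\pi}=\Omega\wedge w_+\wedge u-\Omega\wedge w\wedge u_+
\]
lies in $F\mathcal L'$ by the first expression and is integral by the second.

Expand elements of $\mathcal L'$ in the basis $u,u_+$ of $O_Fu\otimes O_F$. The $u$-coefficient of $z$ is the primitive vector $\Omega\wedge w_+$, which spans $\bigwedge^{n-1}\CV^\flat_\pi$ over $F$. Hence $\mathcal L'=(\mathcal L^\flat\wedge u_+)\oplus O_Fz$, and an element of $\mathcal L'\otimes A$ with $u$-coefficient zero lies in $(\mathcal L^\flat\otimes A)\wedge u_+$. If $X$ satisfies the condition, this applies to $\bigwedge^{n-1}\Fil(Y)\wedge u_+$, and gives $\bigwedge^{n-1}\Fil(Y)\subset\mathcal L^\flat\otimes A$.\qed

\begin{thebibliography}{RSZ2}

\bibitem[ACZ]{ACZ} T.~Ahsendorf, C.~Cheng and T.~Zink, \emph{$\mathcal O$-displays and $\pi$-divisible formal $\mathcal O$-modules}, J. Algebra \textbf{457} (2016).

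\bibitem[Fa]{Fa} G.~Faltings, \emph{Group schemes with strict $\mathcal O$-action}, Mosc. Math. J. \textbf{2} (2002).

\bibitem[G]{G} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986).

\bibitem[H]{H} B.~Howard, \emph{Complex multiplication cycles and Kudla--Rapoport divisors}, Ann. of Math. \textbf{176} (2012).

\bibitem[K]{K} N.~Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003).

\bibitem[LiRZ]{LiRZ} C.~Li, M.~Rapoport and W.~Zhang, \emph{Quasi-canonical AFL and arithmetic transfer conjectures at parahoric levels}, arXiv:2404.02214.

\bibitem[LRZ]{LRZ} Y.~Luo, M.~Rapoport and W.~Zhang, \emph{More regular formal moduli spaces and arithmetic transfer conjectures: the ramified quadratic case}, arXiv:2507.01395.

\bibitem[Me]{Me} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

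\bibitem[M1]{M1} A.~Mihatsch, \emph{An arithmetic transfer identity}, arXiv:1406.7764.

\bibitem[M2]{M2} A.~Mihatsch, \emph{Local constancy of intersection numbers}, arXiv:2004.12172.

\bibitem[P]{P} G.~Pappas, \emph{On the arithmetic moduli schemes of PEL Shimura varieties}, J. Algebraic Geom. \textbf{9} (2000).

\bibitem[Q]{Q} C.~Qiu, \emph{The Gross--Zagier--Zhang formula over function fields}, arXiv:1903.02092.

\bibitem[RSZ1]{RSZ1} M.~Rapoport, B.~Smithling and W.~Zhang, \emph{On the arithmetic transfer conjecture for exotic smooth formal moduli spaces}, Duke Math. J. \textbf{166} (2017).

\bibitem[RSZ2]{RSZ2} M.~Rapoport, B.~Smithling and W.~Zhang, \emph{Regular formal moduli spaces and arithmetic transfer conjectures}, Math. Ann. \textbf{370} (2018).

\bibitem[RZ]{RZ} M.~Rapoport and T.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.

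\bibitem[Sh]{Sh} Y.~Shi, \emph{Special cycles on unitary Shimura curves at ramified primes}, Manuscripta Math. \textbf{172} (2023).

\bibitem[S]{S} B.~Smithling, \emph{On the moduli description of local models for ramified unitary groups}, Int. Math. Res. Not. (2015).

\bibitem[T]{T} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[YZZ]{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies \textbf{184}, Princeton, 2013.

\bibitem[Z12]{Z12} W.~Zhang, \emph{On arithmetic fundamental lemmas}, Invent. Math. \textbf{188} (2012).

\bibitem[Z14]{Z14} W.~Zhang, \emph{Fourier transform and the global Gan--Gross--Prasad conjecture for unitary groups}, Ann. of Math. \textbf{180} (2014).

\end{thebibliography}

\end{document}
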